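\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bd}{{\bf d}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\drc}{{d_{\rm rc}}}
\newcommand{\dcl}{{d_{\rm cl}}}

\begin{document}

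\title[Quantum $K$-theory of horospherical varieties]
{Finiteness of equivariant quantum $K$-theory\\ can fail for
  horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $X$ be a smooth projective horospherical variety of Picard rank
  one.  It has been suggested that, as for flag varieties, products in
  the small quantum $K$-theory of $X$ are polynomials in $q$.  We show
  that this is false in the equivariant ring for all but two members
  of Pasquier's series of type B.  We prove that it is true, both
  equivariantly and non-equivariantly, for odd symplectic
  Grassmannians and for the smooth hyperplane section of the spinor
  tenfold.  This decides the equivariant problem for all but four
  varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety with an action of a
torus $T$.  The small equivariant quantum $K$-theory ring $\QK_T(X)$
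of Givental \cite{givental} and Lee \cite{lee} deforms the product on
$K_T(X)$ to a formal series
\[
\alpha \star \beta = \sum_{d \geq 0} (\alpha\star\beta)_d\, q^d .
\]
We say that $\QK_T(X)$ is {\em finite\/} if all these series are
polynomials.  Unlike in quantum cohomology, no dimension count forces
this when $X$ is Fano.  Finiteness was proved for Grassmannians in
\cite{bm} and for cominuscule spaces in \cite{bcmp1}.  Buch, Chaput,
Mihalcea, and Perrin \cite{bcmp2} deduced it for any flag variety of
Picard rank one from the rational connectedness of three-point
Gromov-Witten varieties.  It is now known for all flag varieties, by
work of Kato \cite{kato} and of Anderson, Chen, and Tseng \cite{act}.

Close relatives of these spaces are the smooth projective
horospherical varieties of Picard rank one.  Pasquier \cite{pasquier}
showed that each non-homogeneous one is given by a simple group $G$
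and two fundamental weights, where $(G,\omega_Y,\omega_Z)$ is one of
the following triples.
\begin{enumerate}
\item $(B_n,\omega_{n-1},\omega_n)$ with $n \geq 3$.
\item $(B_3,\omega_1,\omega_3)$, the smooth hyperplane section of the
  spinor tenfold.
\item $(C_n,\omega_k,\omega_{k-1})$ with $2 \leq k \leq n$, the odd
  symplectic Grassmannian $\IG(k,2n+1)$.
\item $(F_4,\omega_2,\omega_3)$.
\item $(G_2,\omega_2,\omega_1)$.
\end{enumerate}
Such a variety $X$ has an action of $G \times \C^*$, and we let $T$ be
a maximal torus of this group.  Let $Z \subset X$ be the closed
$G$-orbit defined by $\omega_Z$.  The quantum cohomology of $X$ was
studied in \cite{gpps}.  Zhu \cite{zhu} recently proved that the
Gromov-Witten varieties of large degree in the main component of the
space of stable maps to $X$ are rationally connected.  He suggested in
\cite[\S1]{zhu} that this may lead to finiteness of quantum $K$-theory
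for these varieties.  Our main result shows that this fails
equivariantly.

\begin{thm1}\label{thm:inf}
  Let $X$ be of type {\rm(1)} with $n \geq 5$, and let $p \in Z$ be a
  $T$-fixed point.  Then $([\cO_p] \star [\cO_p])_d \neq 0$ in
  $K_T(X)$ for every $d \geq 1$.
\end{thm1}

The other infinite series behaves as suggested.

\begin{thm1}\label{thm:fin}
  If $X$ is of type {\rm(2)} or {\rm(3)}, then $\QK_T(X)$ and $\QK(X)$
  are finite.
\end{thm1}

These theorems do not answer every form of the question.
Equivariantly they leave four varieties undecided: type (1) with
$n=3,4$, and types (4) and (5).  Moreover, Theorem~\ref{thm:inf} does
not show that the non-equivariant ring is infinite.

\begin{remark}
  The proof of Theorem~\ref{thm:fin} uses the cancellation argument of
  \cite{bcmp2}.  The new ingredient is that the relevant spaces of
  stable maps have rational singularities although $X$ is not convex.
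  For this we combine Borel-fixed stable maps, used by Kim and
  Pandharipande \cite{kp}, with a reduction to trees of lines as in
  Harris, Roth, and Starr \cite{hrs}.  Theorem~\ref{thm:inf} is proved
  by isolating one extremal character in each structure constant.
\end{remark}

\section{Horospherical varieties and stable maps}\label{sec:prelim}

The following facts about $X$ can be found in \cite{pasquier},
\cite[\S1]{gpps}, and \cite[\S2.1]{zhu}.  Take $G$ simply connected,
and let $V_Y$ and $V_Z$ be the simple modules of highest weights
$\omega_Y$ and $\omega_Z$, with highest weight vectors $v_Y$ and
$v_Z$.  Then $X$ is the closure of $G.[v_Y+v_Z]$ in $\bP(V_Y \oplus
V_Z)$, and $\C^*$ acts by scaling $V_Y$.  The closed $G$-orbits are $Y
= X \cap \bP(V_Y)$ and $Z = X \cap \bP(V_Z)$.  The open set $X
\smallsetminus Z$ is the total space of a globally generated vector
bundle $E$ on $Y$ of rank at least two, and translation by any section
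of $E$ extends to an automorphism of $X$.  The map $H^0(Y,E) \to E_y
\oplus E_{y'}$ is surjective when $(y,y')$ lies in the open $G$-orbit
of $Y^2$ \cite[Prop.~2.6]{zhu}.

Let $B$ be the connected solvable group generated by a Borel subgroup
of $G \times \C^*$ and the translations.  Its orbits are the Schubert
cells of $Z$ and the preimages of the Schubert cells of $Y$.  The
latter have dimension at least two.  Hence $X$ contains exactly one
$B$-fixed point $z_0$ and exactly one $B$-stable irreducible curve,
the Schubert line $\ell \subset Z$.

Every point of $X$ lies on a line that meets $Y$, and $Y$ is connected
by chains of lines.  We may therefore fix $\dcl \geq 2$ such that any
two points of $X$ are joined by a chain of $\dcl$ lines.

We write $\Mb_{0,m}(X,d)$ for the stack of stable maps $f : C \to X$
of genus zero and degree $d$ with marked points $p_1,\dots,p_m$.  It
has a virtual structure sheaf $\cO^\vir$ \cite{lee}, evaluation maps
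$\ev_i$, and cotangent line bundles $L_i$.  Its expected dimension is
$\dim X + d\,c_1 + m - 3$, where $c_1$ is the Fano index of $X$.  We
will use three known results.  They are \cite[Thm.~1.3]{zhu},
\cite[Th\'eor\`eme~2]{elkik}, and \cite[Thm.~3.1]{bm} in the form
given in \cite[Prop.~5.2]{bcmp1}.

\begin{thm}[Zhu]\label{thm:zhu}
  There is an integer $\drc \geq 1$ with the following property.  For
  $d \geq \drc$, the closure in $\Mb_{0,3}(X,d)$ of the locus of maps
  $\bP^1 \to X \smallsetminus Z$ dominates $X^3$, with rationally
  connected general fibers.
\end{thm}

\begin{thm}[Elkik]\label{thm:elkik}
  If an effective Cartier divisor in a scheme of finite type over $\C$
  has rational singularities, then so does a neighborhood of the
  divisor.
\end{thm}

\begin{prop}\label{prop:gysin}
  Let $\phi : M \to W$ be a $T$-equivariant surjection between
  irreducible projective varieties with rational singularities, whose
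  general fibers are rationally connected.  Then $\phi_*[\cO_M] =
  [\cO_W]$ in $K_T(W)$.
\end{prop}

Let $\mathfrak M$ be the smooth stack of prestable curves of genus
zero with $m \geq 3$ marked points.  Let $\iota_r : \mathfrak D_r \to
\mathfrak M$ parametrize curves with a set of $r$ nodes, each of which
separates $p_3$ from both $p_1$ and $p_2$.  The next identity is well
known; it underlies the topological recursion relations of \cite{imt}.

\begin{lemma}\label{lem:cot}
  We have $[L_3^{-1}] = \sum_{r \geq 0} (-1)^r
  \iota_{r*}[\cO_{\mathfrak D_r}]$ on every open substack of
  $\mathfrak M$ of finite type.
\end{lemma}
\begin{proof}
  Let $\eta$ be the section of $\omega_C(p_1+p_2)$ with residues $1$
  and $-1$.  Its value at $p_3$ is a section of $L_3$ that vanishes
  exactly on the image $\mathfrak D$ of $\iota_1$.  At a general point
  of $\mathfrak D$, write the smoothing of the node as $xy=u$, with
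  $p_3$ on the $y$-branch.  Then $\eta$ is a unit multiple of $dx =
  -u\,dy/y^2$, so the order of vanishing is one.  Thus $L_3^{-1} =
  \cO(-\mathfrak D)$.  The divisor $\mathfrak D$ has normal crossings,
  and its branches at each point are ordered by the distance of the
  nodes from $p_3$.  The identity follows by inclusion and exclusion.
\end{proof}

\section{Spaces of stable maps with rational
  singularities}\label{sec:ratsing}

In this section $X$ is of type (2) or (3).  Let $\cU^{(d)}$ be the
$d$-fold fiber product of $\cU = \Mb_{0,1}(X,1)$ over $X$.

\begin{lemma}\label{lem:lines}
  The scheme $\cU^{(d)}$ has rational singularities and pure dimension
  $\dim X + d(c_1-2)$.
\end{lemma}
\begin{proof}
  In type (2) we have $c_1=7$.  The lines through a point $x$ of the
  spinor tenfold $S$ form the Pl\"ucker variety $\Gr(2,5) \subset
  \bP(T_xS)$, and the fiber $\cU_x$ is its section by the hyperplane
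  $\bP(T_xX)$.  This section is smooth or a Schubert divisor.  Hence
  $\cU^{(d)} \to X$ is flat, and its fibers have dimension $5d$ and
  rational singularities.  Now apply Theorem~\ref{thm:elkik}.

  In type (3) we have $c_1 = 2n+2-k$, and $X$ consists of the
  isotropic $k$-planes $U \subset V = \C^{2n+1}$ for a skew form
  $\omega$ of rank $2n$.  The subvariety $Z$ is defined by $\ker\omega
  \subset U$.  By $B$-equivariance it suffices to work over a
  neighborhood $X_0$ of $z_0$.  Let $\phi : V/U \to U^\vee$ be the
  bundle map induced by $\omega$.  A line through $U$ in $\Gr(k,V)$ is
  given by a pair $([a],[b]) \in \bP(U^\vee) \times \bP(V/U)$, and
  $\cU$ is defined by the vanishing of $\phi(b)$ in $U^\vee/\C a$.
  Thus the scheme of triples $(a,b,\lambda)$ with $a,b \neq 0$ and
  $\phi(b) = \lambda a$ is a $(\C^*)^2$-bundle over $\cU$.

  The map $\phi$ has corank one at $z_0$.  In suitable frames it is
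  therefore given by $(b',b_1,\dots,b_h) \mapsto (b', \sum z_i b_i)$,
  where $b' \in \C^{k-1}$, $h = 2n+2-2k$, and the functions $z_i$
  vanish at $z_0$.  Write $z_0 = U' \oplus \C e_0$ with $e_0 \in
  \ker\omega$, and choose $v,v' \in U'^\perp$ with $\omega(v,v')=1$.
  Along the curve $U' \oplus \C(e_0+sv)$, a maximal minor of $\phi$
  vanishes to order one in $s$.  So we may assume that $z_1 : X_0 \to
  \C$ is smooth.  After eliminating the variables $b'$, a
  $(\C^*)^{2d}$-bundle over $\cU^{(d)}$ becomes an open subscheme of
  $\Sigma \times \C^{d(k-1)}$, where $\Sigma \subset X_0 \times
  \C^{d(h+2)}$ is defined by
  \[
  \lambda_j a_j = z_1 b_{j1} + \dots + z_h b_{jh}, \qquad 1 \leq j
  \leq d.
  \]

  Consider the scheme $\Sigma_0 \subset \C^{3d+1}$ defined by
  $\lambda_j a_j = z b_j$ for $1 \leq j \leq d$.  Its fibers over
  $(z,b)$ have dimension $d$, so it is a complete intersection.  It is
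  smooth unless $\lambda_j=a_j=z=0$ for some $j$, which happens in
  codimension two.  Hence $\Sigma_0$ is a normal cone defined by
  binomials.  It is thus a normal toric variety, and has rational
  singularities.  The subscheme of $\Sigma$ on which all $b_{ji}$ with
  $i \geq 2$ vanish is smooth over $\Sigma_0$ and has the expected
  dimension.  By Theorem~\ref{thm:elkik}, $\Sigma$ is a complete
  intersection with rational singularities near this subscheme.  The
  same holds everywhere, since the action of $\C^*$ that scales all
  $\lambda_j$ and $b_{ji}$ contracts $\Sigma$ into the subscheme.
  Finally, $\dim \cU^{(d)} = \dim X + d(h+k-2)$, as required.
\end{proof}

For a sequence $\bd = (d_1,\dots,d_r)$ of positive integers with sum
$|\bd|$, define the space of chains
\[
M_\bd = \Mb_{0,2}(X,d_1) \times_X \dots \times_X \Mb_{0,2}(X,d_r).
\]
The two outer marked points give a map $\ev = (\ev_1,\ev_2) : M_\bd
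\to X^2$.

\begin{thm}\label{thm:ratsing}
  Let $M$ be $M_\bd$, or $\Mb_{0,3}(X,d)$ with $d \geq 1$.  Then $M$
  is an irreducible local complete intersection of the expected
  dimension, with rational singularities.
\end{thm}
\begin{proof}
  Let $f : C \to X$ be a $B$-fixed stable map of degree $d \geq 1$
  with at least two marked points.  Since $B$ is connected, it
  preserves the image of each component, each branch point, and the
  image of each special point.  A non-contracted component therefore
  maps onto $\ell$ with no branch point other than $z_0$, so it maps
  isomorphically.  Its only special point lies over $z_0$.  It follows
  that $f$ consists of a curve contracted to $z_0$, which carries all
  marked points, and $d$ copies of $\ell$ attached to it.

  Now consider a $B$-fixed point of $M$, with underlying map $f$ of
  degree $d$.  Near this point $M$ is the zero scheme of a section of
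  a vector bundle on a smooth stack, whose dimension minus the rank of
  the bundle is the expected dimension of $M$.  Let $u_1,\dots,u_s$ be
  the smoothing parameters of those nodes of $C$ that are not
  prescribed by the definition of $M$.  Their zero scheme is \'etale
  locally the product of $\cU^{(d)}$ with the moduli spaces of the
  contracted components.  By Lemma~\ref{lem:lines} it has rational
  singularities, and its dimension is the expected dimension of $M$
  minus $s$.  Hence $M$ is a local complete intersection of the
  expected dimension at this point, and the $u_i$ form a regular
  sequence.  By Theorem~\ref{thm:elkik}, $M$ has rational
  singularities there.

  The locus where one of these properties fails is closed and
  $B$-stable.  Borel's fixed point theorem, applied to the projective
  coarse space, shows that it is empty.  In particular $M$ is normal,
  so its irreducible components are disjoint.  Each of them contains a
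  $B$-fixed point.  By the first paragraph, the set of fixed points is
  the image of $\prod_i \Mb_{0,d_i+2}$ or of $\Mb_{0,d+3}$, which is
  connected.  Thus $M$ is irreducible.
\end{proof}

In particular $\cO^\vir = \cO$ on these stacks, and their coarse
spaces have rational singularities.

\begin{cor}\label{cor:push}
  The following identities hold in $T$-equivariant $K$-theory.
  \begin{enumerate}
  \item[(a)] $\ev_{i*}[\cO_{M_\bd}] = [\cO_X]$ for $i=1,2$ and all
    $\bd$.
  \item[(b)] $\ev_*[\cO_{M_\bd}] = [\cO_{X^2}]$ if $|\bd| \geq \dcl$.
  \item[(c)] $\ev_*[\cO_{\Mb_{0,3}(X,d)}] = [\cO_{X^3}]$ if $d \geq
    \drc$.
  \end{enumerate}
\end{cor}
\begin{proof}
  The three maps are surjective.  By Proposition~\ref{prop:gysin} it
  suffices to show that their general fibers, on coarse spaces, are
  rationally connected.  For (c) this follows from Theorems
  \ref{thm:zhu} and \ref{thm:ratsing}.  For (a) and (b) we adapt an
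  argument from \cite[\S2]{bcmp2}.

  Since $E$ is globally generated, the chains in $X \smallsetminus Z$
  form a vector bundle over the stack of chains in $Y$.  This stack
  has trivial generic stabilizer, and its coarse space is unirational
  \cite[Prop.~3.7]{bcmp1}.  Hence $M_\bd$ is unirational.  An
  equivariant map to an orbit of a unipotent group is a trivial
  fibration, because the orbit map has a section.  The unipotent
  radical of $B$ has a dense orbit in $X$, so the general fibers of
  $\ev_i$ are irreducible and unirational.  This proves (a).

  Let $y = [v_Y]$.  As $X \smallsetminus Z$ is homogeneous,
  $\ev_1^{-1}(y)$ is also irreducible and unirational.  It is stable
  under the unipotent group generated by the standard maximal
  unipotent subgroup of $G$ and the sections of $E$ that vanish at
  $y$.  This group has a dense orbit in $X$, by the surjectivity of
  $H^0(Y,E) \to E_y \oplus E_{y'}$.  The general fibers of $\ev_2 :
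  \ev_1^{-1}(y) \to X$ are therefore unirational, which proves (b).
\end{proof}

\section{Terms of lowest weight}\label{sec:lowest}

Let $V$ be a $T$-module, let $W \subset \bP(V)$ be a smooth $T$-stable
closed subvariety, and let $p \in W$ be a fixed point.  Fix $d \geq
1$.  For an equivariant line bundle $\cL$ on $M(W) = \Mb_{0,3}(W,d)$
we set
\[
I(W,\cL) = \chi_T\big(M(W),\ \cO^\vir \cdot \cL \cdot L_3^{-1} \cdot
\ev^*[\cO_{(p,p,p)}]\big).
\]

Let $\rho$ be a rational cocharacter of $T$ that has exactly two
weights on $V$, differing by one.  All weights below are
$\rho$-weights of fibers.  The fixed locus of $\rho$ is a disjoint
union $W_+ \cup W_-$, where the normal bundle of $W_\pm$ has weight
$\pm 1$.  The closures of the other orbits are lines.  We assume that
each of $W_+$ and $W_-$ is a point or a flag variety of Picard rank
one covered by lines.  Let $c$ be the rank of the normal bundle of
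$W_+$ and let $\gamma$ be its degree on a line, with $\gamma=0$ if
$W_+$ is a point.

A $\rho$-fixed stable map $f : C \to W$ determines a bipartite tree.
Its vertices $v \in A_\pm$ are the connected components $C_v$ of
$f^{-1}(W_\pm)$, which may be single points.  Let $d_v$ be the degree
of $C_v$ and let $\nu_v$ be the valence of $v$.  The edges $e$ are the
remaining components $C_e$.  Each is a cover of a line, of some degree
$k_e$, totally ramified at both ends.  Call $v \in A_+$ a {\em free
  end\/} if $C_v$ is a single point that is neither a node nor marked.
For a free end on the edge $e$ we set $s_v = -1/k_e$.  For any other
$v \in A_+$, let $s_v$ be the sum of the weights of the smoothing
lines $T_xC' \otimes T_xC''$ over all nodes $x$ of $C$ that lie in
$C_v$, where $C'$ and $C''$ are the branches at $x$.  Each of these
weights is non-negative.

\begin{lemma}\label{lem:wplus}
  The sum of the positive weights of the virtual tangent space of
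  $M(W)$ at $f$, counted with their virtual multiplicities, is
  \[
  w(f) = \sum_{v \in A_+} (c + \gamma d_v + s_v) + \frac{c}{2} \sum_e
  (k_e-1).
  \]
\end{lemma}
\begin{proof}
  The virtual tangent space is $\chi(C,f^*T_W) + \operatorname{Def}(C)
  - \operatorname{Aut}(C)$, where $C$ is regarded as a marked curve
  \cite{gp}.  For any equivariant bundle $N$ on $W$ we have
  \begin{equation}\label{eq:norm}
    \chi(C,f^*N) = \sum_v \chi(C_v,f^*N) + \sum_e \chi(C_e,f^*N) -
    \sum_{e \ni v} N_{f(C_e \cap C_v)} .
  \end{equation}
  Take $N = T_W$.  A vertex in $A_+$ contributes $c+\gamma d_v$ to
  $w(f)$, and a vertex in $A_-$ contributes nothing.  On the line
  $f(C_e)$, the bundle $T_W$ splits equivariantly into line bundles
  with weights $\mu_+ \in \{0,1\}$ and $\mu_- \in \{0,-1\}$ at the two
  ends.  Such a summand has degree $\mu_+-\mu_- \geq 0$, and its
  sections on $C_e$ have the weights $\mu_-, \mu_-+1/k_e, \dots,
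  \mu_+$.  Exactly $c$ summands have $\mu_+=1$.  So the edge
  contributes $c(k_e+1)/2$, and the last sum in \eqref{eq:norm}
  removes $c$.  The positive weights in $\operatorname{Def}(C)$ come
  from smoothing nodes over $W_+$.  Those in $\operatorname{Aut}(C)$
  come from vector fields that move a free end, and have the value
  $1/k_e$.  Together they contribute $\sum s_v$.
\end{proof}

Let $W_\epsilon$ be the fixed component containing $p$.  Call a fixed
map {\em relevant\/} if it sends all three marked points to
$W_\epsilon$, and set
\[
o(f) = w(f) + \wt(\cL) + \wt(L_3^{-1}).
\]

\begin{lemma}\label{lem:lowest}
  Suppose that the relevant maps that minimize $o$ form a single
  smooth and unobstructed component $F$ of the fixed locus.  Let $N_F^+$
  be the part of positive weight of its virtual normal bundle.  If
  \[
  \chi_T\big(F,\ \det N_F^+ \cdot \cL \cdot L_3^{-1} \cdot
  \ev^*[\cO_{(p,p,p)}]\big) \neq 0,
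  \]
  where the point class is taken in $K_T(W_\epsilon^3)$, then
  $I(W,\cL) \neq 0$.
\end{lemma}
\begin{proof}
  The virtual localization formula \cite{qu, ks} expresses $I(W,\cL)$
  as a sum over the fixed components, in which the integrand is
  divided by $\lambda_{-1}$ of the dual virtual normal bundle.  The
  class $[\cO_p] \in K_T(W)$ restricts to zero on $W_{-\epsilon}$ and
  to $\theta\,[\cO_p]$ on $W_\epsilon$, for a non-zero virtual
  character $\theta$.  So only relevant maps contribute, and all terms
  have the factor $\theta^3$.  Remove it, and expand by increasing
  weight.  For a bundle $N$ of negative weights we have
  $1/\lambda_{-1}(N^\vee) = \sum_j \Sym^j N^\vee$.  For positive
  weights we have $1/\lambda_{-1}(N^\vee) = (-1)^{\rk N} \det N \sum_j
  \Sym^j N$.  The component of $f$ thus contributes only in weights at
  least $o(f)$.  The part of lowest weight in the sum is, up to sign,
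  the displayed Euler characteristic.
\end{proof}

We will also need a calculation on $\Mb_{0,d+3}$.  Let the symmetric
group $S_d$ permute the last $d$ marked points, and let $\Lambda$ be
the tensor product of their cotangent line bundles.

\begin{lemma}\label{lem:point}
  Both the trivial character and the sign character of $S_d$ have
  multiplicity one in $\chi(\Mb_{0,d+3}, \Lambda \otimes L_3^{-1})$.
\end{lemma}
\begin{proof}
  Choose the trivial character for all $d$, or the sign character for
  all $d$.  Let $a_d$, $f_d$, and $g_d$ be its multiplicities in
  $\chi(\Mb_{0,d+3}, \Lambda \otimes L_3^{-1})$,
  $\chi(\Mb_{0,d+3},\Lambda)$, and $\chi(\Mb_{0,d+2},\Lambda)$.  Put
  $a_0=f_0=g_0=1$, and let $a(q)$, $f(q)$, $g(q)$ be the generating
  series.  The preimage of $\mathfrak D_r$ is a disjoint union of
  products $\Mb_{0,d_0+3} \times \prod_{i=1}^r \Mb_{0,d_i+2}$ with
  $d_i>0$ for $i>0$, one for each distribution of the $d$ points.
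  Lemma~\ref{lem:cot} and Frobenius reciprocity give $a = f \sum_r
  (1-g)^r = f/g$.

  Next we use the string equation \cite{lee}.  Let $\pi : \Mb_{0,d+3}
  \to \Mb_{0,d+2}$ forget $p_3$, and let $D_j$ be the disjoint
  sections given by the last $d$ points.  Then $\Lambda =
  \pi^*\Lambda \otimes \cO(\sum D_j)$, and the normal bundle of $D_j$
  is $L_j^{-1}$.  Hence $\pi_*[\Lambda] = [\Lambda] + [\bigoplus_j
  \Lambda \otimes L_j^{-1}]$.  The last bundle is induced from
  $S_{d-1}$, so $f_d = g_d + f_{d-1}$.  We obtain $g = (1-q)f$ and $a
  = 1/(1-q)$.
\end{proof}

For the rest of this section $X$ is of type (1) with $n \geq 5$.  Then
$Z = \OG(n,2n+1)$, and its tautological subbundle $U$ satisfies $\det
U = \cO(-2)$.  We have $V_Y = \bigwedge^{n-1}\C^{2n+1}$, and the
projection $X \smallsetminus Y \to Z$ is the vector bundle
$\bigwedge^{n-1}U \otimes \cO(1)$.  The normal bundle of $Z$ is
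therefore
\[
N = U^\vee \otimes \cO(-1),
\]
of rank $n$ and degree $2-n$.  Let $\cD$ be the line bundle on $M(Z)$
with fibers $\det R\Gamma(C,f^*N)$.

Choose a hyperbolic basis $e_1,\dots,e_n,e_0,e_1^*,\dots,e_n^*$ of
weight vectors with $p = \langle e_1,\dots,e_n\rangle$.  Let $Z_m
\subset Z$ be the set of subspaces that contain $e_{m+1},\dots,e_n$.
Then $Z_m \cong \OG(m,2m+1)$.  In particular $Z_n=Z$, $Z_2 = \bP^3$,
$Z_1 = \bP^1$, and $Z_0 = \{p\}$.

Call a node of a stable map {\em short\/} if it cuts off an unmarked
curve of degree one.  Maps with a short node form a normal crossing
divisor $\Delta$ in the smooth stack $M(Z_m)$.  The fiber of
$\cO(\Delta)$ is the tensor product of the smoothing lines of the
short nodes, and this bundle is compatible with restriction to
$M(Z_{m-1})$.

\begin{lemma}\label{lem:delta}
  We have $I(Z_2,\cD) = I(Z_2,\cD(-\Delta))$.
\end{lemma}
\begin{proof}
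  Fix $x \in \bP^3$, and let $l$ range over the plane of lines through
  $x$.  For $a \geq 0$, the space $H^0(l,\cO(a)(-x))$ is filtered by
  the powers $(T_x^*l)^j$ with $1 \leq j \leq a$.  Its determinant
  thus has degree $(a^2+a)/2$ on this plane.  By linearity, $\det
  R\Gamma(l,N(-x))$ has degree $\ch_2(N) + c_1(N)/2$.  Since
  $[U]+[U^\vee]$ is a trivial class, we have $\ch_2(U)=0$.  So the
  degree is $(n/2-2) + (1-n/2) = -1$.

  Let $\Delta_r$ be the stack of maps with $r$ ordered short nodes.
  The sheaf $\cO_\Delta$ has a resolution whose terms are direct
  summands of the direct images of $\cO_{\Delta_r}$, for $r \geq 1$.
  Removing the $r$ lines makes $\Delta_r$ a $(\bP^2)^r$-bundle over
  $\Mb_{0,3+r}(\bP^3,d-r)$.  Both $L_3$ and $\ev$ come from the base,
  while $\cD$ has degree $-1$ on each factor $\bP^2$.  Hence every
  term of the resolution contributes zero.
\end{proof}

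\begin{thm}\label{thm:nonzero}
  We have $I(X,\cO) \neq 0$ for all $d \geq 1$.
\end{thm}
\begin{proof}
  {\em Step 1: from $X$ to $Z$.}  Let $\rho$ scale $V_Y$.  Then $W_+ =
  Z$, $c=n$, and $\gamma=2-n$.  On $M(Z)$ we have $o = n + (2-n)d$.
  Any other relevant map has $j \geq 1$ edges, and satisfies $A_+ \neq
  \emptyset$, $\sum_{A_+} d_v \leq d-j$, $\sum s_v \geq -j$, and
  $\wt(L_3^{-1}) \geq 0$.  By Lemma~\ref{lem:wplus},
  \[
  o(f) \geq n + (2-n)d + (n-3)j .
  \]
  So Lemma~\ref{lem:lowest} applies with $F = M(Z)$ and $\det N_F^+ =
  \cD$.  It suffices to prove that $I(Z_n,\cD) \neq 0$.

  {\em Step 2: the weight of $\cD$.}  Let $W = Z_m$ with $1 \leq m
  \leq n$.  Let $\rho$ have weight $1$ on $e_m$, weight $-1$ on
  $e_m^*$, and weight $0$ on the other basis vectors.  Its weights on
  the spin module are $\pm 1/2$.  The component $W_- = Z_{m-1}$ is
  defined by $e_m \in U$, and $W_+$ by $e_m^* \in U$.  We have $c=m$,
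  and $\gamma \geq 0$ because $Z_m$ is homogeneous.  Set $\sigma = n-4
  \geq 1$.

  On $W_-$ the bundle $N$ is the sum of $\cO(-1)$, with weight $-1/2$,
  and a bundle of rank $n-1$ and degree $3-n$, with weight $1/2$.  On
  $W_+$ the same holds with opposite weights.  In \eqref{eq:norm}, a
  vertex $v \in A_\mp$ therefore contributes $\pm(n-2-\sigma d_v)/2$
  to $\wt(\cD)$.  On an edge $e$, a line bundle with end weights
  $\mu_+$ and $\mu_-$ contributes
  \[
  \big(k_e(\mu_+-\mu_-)+1\big)\,\frac{\mu_++\mu_-}{2} .
  \]
  For a summand of $N$ this equals $(\mu_++\mu_-)/2$, as $\mu_+^2 =
  \mu_-^2$.  Since $\det N$ has opposite weights on $W_+$ and $W_-$,
  the last two sums in \eqref{eq:norm} contribute nothing.  We also
  have $|A_-|-|A_+|-1 = \sum_{A_+}(\nu_v-2)$, because the graph is a
  tree.  Put $o_0 = (n-2-\sigma d)/2$.  For $\cL = \cD$,
  Lemma~\ref{lem:wplus} now gives
  \begin{equation}\label{eq:excess}
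    o(f) - o_0 = \wt(L_3^{-1}) + \sum_{v \in A_+} (b_v + s_v),
  \end{equation}
  where
  \[
  b_v = m + (\gamma+\sigma)d_v + \Big(1+\frac{\sigma}{2}\Big)(\nu_v-2)
  + \sum_{e \ni v} \frac{m(k_e-1) + \sigma k_e}{2} .
  \]
  In particular,
  \begin{equation}\label{eq:bv}
    \begin{aligned}
      b_v &\geq m - 1 + (m+\sigma)(k_e-1)/2 && \text{if $v$ has a
        single edge $e$,}\\
      b_v &\geq m + \sigma && \text{if $\nu_v \geq 2$.}
    \end{aligned}
  \end{equation}
  For a relevant map we have $\wt(L_3^{-1}) \geq -1$.  This weight is
  zero unless $p_3$ is the end of an edge.  In that case $p_1$ and
  $p_3$ lie on different vertices of $A_-$, so some $v \in A_+$ has
  $\nu_v \geq 2$.  Its term in \eqref{eq:excess} remains positive
  after $\wt(L_3^{-1})$ is added to it.  We may therefore ignore
  $\wt(L_3^{-1})$ in the estimates below.

  {\em Step 3: from $Z_n$ to $Z_1$.}  If $m \geq 3$, then every term
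  $b_v+s_v$ is positive, by \eqref{eq:bv} and $s_v \geq -1$.  So $o$
  is minimal exactly when $A_+ = \emptyset$, that is, on $F =
  M(Z_{m-1})$.  Here $N_F^+=0$.  By Lemmas \ref{lem:lowest} and
  \ref{lem:delta} it suffices to prove that $I(Z_2,\cD(-\Delta)) \neq
  0$.

  Take $\cL = \cD(-\Delta)$ from now on.  This subtracts from
  \eqref{eq:excess} the smoothing weights of the short nodes.  For a
  short node over $W_+$, that weight is one of the summands of some
  $s_v$.  For a short node over $W_-$ it is at most zero.  If $v$ is a
  free end with $k_e=1$, then the other end of $e$ is a short node of
  weight at most $-1$.  Hence \eqref{eq:excess} remains a lower bound
  for $o(f)-o_0$ when $s_v$ is replaced by $-1/2$ for free ends with
  $k_e \geq 2$, and by $0$ for all other $v$.  For $m=2$ all terms are
  then positive, by \eqref{eq:bv}.  By Lemma~\ref{lem:lowest} it
  suffices to prove that $I(Z_1,\cD(-\Delta)) \neq 0$.

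  {\em Step 4: the line $Z_1$.}  Let $m=1$.  For a relevant map,
  stability forces every $v \in A_+$ of valence one to be a free end.
  In the lower bound of Step 3, the term of $v$ is positive if $\nu_v
  \geq 2$.  It is at least $\sigma/2$ for a free end with $k_e \geq
  2$, and it is zero for a free end with $k_e=1$.  So $o(f) > o_0$
  unless $f$ consists of a curve contracted to $p$, which carries the
  marked points, and $d$ copies of $Z_1$.  These maps form the
  component $F = [\Mb_{0,d+3}/S_d]$.  On it we have $o = o_0$ and $w =
  0$.  Since $M(Z_1)$ is smooth, it follows that $N_F^+=0$.

  On $F$, the class $R\Gamma(C,f^*N)$ is the sum of $N_p$ and $d$
  permuted copies of $R\Gamma(Z_1,N(-p))$.  So $\cD|_F$ is given by a
  character of $T \times S_d$.  The short nodes are the $d$ points of
  attachment, so $\cO(-\Delta)|_F$ is $\Lambda$ up to such a
  character.  By Lemma~\ref{lem:point}, $\chi_T(F,\cD(-\Delta) \otimes
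  L_3^{-1})$ is a single character of $T$.  A last application of
  Lemma~\ref{lem:lowest} completes the proof.
\end{proof}

\section{Products in quantum $K$-theory}

For $\alpha,\beta \in K_T(X)$ define
\[
F_d(\alpha,\beta) = \ev_{3*}(\ev_1^*\alpha \cdot \ev_2^*\beta \cdot
\cO^\vir) \qquad\text{and}\qquad \Gamma_d(\alpha) =
\ev_{2*}(\ev_1^*\alpha \cdot \cO^\vir),
\]
using $\Mb_{0,3}(X,d)$ and $\Mb_{0,2}(X,d)$, respectively.  Set
$\Gamma = \operatorname{id} + \sum_{d \geq 1} q^d\,\Gamma_d$.  The
quantum metric of \cite{givental, lee} is $(\alpha,\beta) \mapsto
\chi_T(X,\Gamma(\alpha)\cdot\beta)$, so the definition of the quantum
product reads
\begin{equation}\label{eq:prod}
  \alpha \star \beta = \Gamma^{-1}\Big(\sum_{d \geq 0} q^d
  F_d(\alpha,\beta)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
  Expanding \eqref{eq:prod} gives
  \[
  (\alpha\star\beta)_d = \sum (-1)^r\, \Gamma_{d_r} \cdots
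  \Gamma_{d_1} F_{d_0}(\alpha,\beta),
  \]
  where $r \geq 0$, $d_0+\dots+d_r=d$, $d_0 \geq 0$, and $d_i>0$ for
  $i>0$.  These sequences also index the pieces of the preimage of
  $\mathfrak D_r$ in $\Mb_{0,3}(X,d)$.  The virtual structure sheaf is
  the virtual pullback of $\cO_{\mathfrak M}$.  This pullback commutes
  with $\iota_{r*}$ and is compatible with cutting a curve at nodes
  \cite[\S3]{lee}.  Lemma~\ref{lem:cot} therefore turns the sum into
  \[
  (\alpha\star\beta)_d = \ev_{3*}(\ev_1^*\alpha \cdot \ev_2^*\beta
  \cdot L_3^{-1} \cdot \cO^\vir).
  \]
  It follows that $\chi_T\big(X, ([\cO_p]\star[\cO_p])_d \cdot
  [\cO_p]\big) = I(X,\cO)$, which is non-zero by
  Theorem~\ref{thm:nonzero}.
\end{proof}

Theorem~\ref{thm:fin} is contained in the following bound.  The
non-equivariant statement follows because $X$ is paved by $T$-stable
affine cells, so that $K_T(X) \to K(X)$ is surjective.

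\begin{thm}
  Let $X$ be of type {\rm(2)} or {\rm(3)}.  Then $\alpha\star\beta$ is
  a polynomial in $q$ of degree at most $\drc+\dcl-2$, for all
  $\alpha,\beta \in K_T(X)$.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:ratsing}, the fiber product $M_\bd$ has
  Cohen-Macaulay factors and the expected dimension, so it is
  Tor-independent.  Hence $\Gamma_{d_r}\cdots\Gamma_{d_1}$ is the
  operator with kernel $\ev_*[\cO_{M_\bd}]$.  For $|\bd| \geq \dcl$,
  Corollary~\ref{cor:push}(b) identifies it with the operator $\Pi :
  \alpha \mapsto \chi_T(\alpha) \cdot 1$.  As in \cite{bcmp2}, the
  coefficient of $q^e$ in $\Gamma^{-1}$ is then
  \[
  \sum_{r=1}^e (-1)^r \binom{e-1}{r-1}\,\Pi = 0 \qquad \text{for } e
  \geq \dcl .
  \]
  Thus $\Gamma^{-1}$ has degree at most $\dcl-1$.
  Corollary~\ref{cor:push}(a) gives $\Gamma(1) = 1/(1-q)$, and part
  (c) gives $F_d(\alpha,\beta) = \chi_T(\alpha)\chi_T(\beta)\cdot 1$
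  for $d \geq \drc$.  Substituting in \eqref{eq:prod}, we get
  \[
  \alpha\star\beta = \Gamma^{-1}\Big(\sum_{d<\drc} q^d
  F_d(\alpha,\beta)\Big) + \chi_T(\alpha)\chi_T(\beta)\,q^{\drc},
  \]
  which has the asserted degree.
\end{proof}

\begin{remark}
  In types (1), (4), and (5) the Fano index of $Z$ exceeds that of
  $X$.  Curves in $Z$ then have more than the expected dimension in
  large degrees, so Theorem~\ref{thm:ratsing} fails.  The proof of
  Theorem~\ref{thm:inf} needs more than this excess: Step 4 uses that
  $\ch_2(N) = (n-4)/2$ is positive.
\end{remark}

\begin{remark}
  Section~\ref{sec:lowest} shows that $I(X,\cO)$ is a non-zero virtual
  character of $T$, but says nothing about its value at the identity.
  We do not know whether the non-equivariant ring $\QK(X)$ is finite
  for any variety of type (1).
\end{remark}

\end{document}
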